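\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks,linkcolor=red,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dif}{\mathop{}\!\mathrm{d}}
\newcommand{\opT}{\mathcal{T}}
\newcommand{\opL}{\mathcal{L}}
\newcommand{\Lv}{\mathrm{L}_v}
\newcommand{\Lx}{\mathrm{L}_x}
\newcommand{\Pv}{\mathrm{P}_v}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calV}{\mathcal{V}}
\DeclareMathOperator{\Dom}{Dom}

\title{Variational hypocoercivity without the averaging lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

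\begin{abstract}
We give a short proof of the abstract convergence theorem of G.~Brigati, F.~L\"orler, and L.~Wang \cite{BLW} for kinetic equations which are second-order lifts of reversible diffusions. Testing the equation once gives an identity which bounds the whole solution by its dissipation, so that neither an averaging lemma nor a separate estimate on the velocity average is needed. The assumptions are unchanged and the rate is better. With the Goldstein--Taylor model, we show that the new rate is sharp, and that the rate in the original statement has to be read as a rate for the squared norm.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Setting and main goal}
This note concerns the decay to equilibrium for linear kinetic equations
\begin{equation}\label{eq:kin}
\partial_t f+\opT f=\Lv f,\qquad (t,x,v)\in\R_+\times\calX\times\calV,
\end{equation}
where $\opT$ models transport and $\Lv$ dissipates in the velocity $v$ only. As in \cite{BLW}, the operator $\opL=\Lv-\opT$ generates a Markov semigroup $(\hat P_t)_{t\ge0}$ on $L^2(\hat\mu)$, for an invariant probability measure $\hat\mu(\dif x\dif v)=\mu(\dif x)\kappa(x,\dif v)$. The solution with datum $f_0$ is $f(t)=\hat P_tf_0$, and its mean $(f_0):=\int f_0\dif\hat\mu$ is conserved.

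The main theorem of \cite{BLW} states that $f(t)\to(f_0)$ exponentially fast, with explicit constants, under five assumptions which we recall in \S\ref{ss:ass}. Our goal is a simpler proof. The \textbf{main result}, Theorem~\ref{thm:main} in \S\ref{ss:main}, recovers that theorem with a larger rate, up to a factor of two in its statement which needs correcting (Remark~\ref{rem:compare}).

\subsection{From the averaging lemma to a single identity}
The variational approach to hypocoercivity is due to Albritton, Armstrong, Mourrat, and Novack \cite{AAMN}. In place of the modified norms of \cite{Villani,DMS}, it uses the $L^2$-energy averaged over a time window. Cao, Lu, and Wang \cite{CLW} obtained sharp rates in this way, with test functions solving a space-time divergence equation, and Eberle and L\"orler \cite{EL1} identified the underlying lift structure.

The proof in \cite{BLW} goes through an averaging lemma, which bounds the velocity average $\Pi f$ of an arbitrary space-time function. To prove it, one moves $\partial_t+\opT$ onto $\Pi f$, splits $\Pi f=f-(\Id-\Pi)f$, and moves the operator back in one of the two terms. One then inserts the equation and recombines the bounds for $\Pi f$ and $(\Id-\Pi)f$. The closest later simplification is the flow Poincar\'e inequality of Eberle, Guillin, Hahn, L\"orler, and Michel \cite{EGHLM}, which is required along solutions only; see also \cite{LiLu,Dubail}. To our knowledge, these proofs still estimate $\Pi f$ first. Two recent methods avoid the divergence equation: a modified norm for Langevin dynamics \cite{FLL}, and the singular value gap of the two-point motion, combined with a quantitative Gearhart--Pr\"uss theorem \cite{EL2}. They start from other hypotheses, and do not give a rate in terms of the constants of \cite{BLW}.

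We keep the test function $\psi$ of \cite{CLW,EL1,BLW} and the closing Gr\"onwall argument of \cite{AAMN}, and we work along solutions as in \cite{EGHLM}. What we replace is everything in between. The function $w=(-\partial_t+\opT^*)\psi$ has the same velocity average as $f$. Therefore, in space-time,
\[
\|f\|^2=\langle(\Id-\Pi)f,\,f-w\rangle+\langle\Lv f,\psi\rangle,
\]
and the dissipation controls both terms on the right. The bound we use for $f-w$ is an instance of Kato's identity for oblique projections \cite{Kato}, which Xu and Zikatanov \cite{XZ} put to a similar use for Galerkin methods. We prove it in one line, and the proof of Theorem~\ref{thm:main} invokes none of the results above.

\subsection{Assumptions and discussion}\label{ss:ass}
We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the scalar product and the norm of $L^2(\hat\mu)$, and set
\[
\Pi u(x):=\int_\calV u(x,v)\,\kappa(x,\dif v),\qquad u^\perp:=u-\Pi u,\qquad \|u\|_{H^1_v}^2:=\|u\|^2+\|\nabla_vu\|^2 .
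\]
The norm dual to $\|\cdot\|_{H^1_v}$ is $\|\cdot\|_{H^{-1}_v}$. For functions on a window $[0,T]$, we use $\langle u,u'\rangle_T:=\frac1T\int_0^T\langle u,u'\rangle\dif t$ and the associated norm $\|\cdot\|_T$. The following are the hypotheses of \cite{BLW}, in the same order.

\begin{assumption}\label{a1}
We have $\Pi\opT\Pi=0$.
\end{assumption}

\begin{assumption}\label{a2}
The operator $\Lx:=-(\opT\Pi)^*(\opT\Pi)$ is self-adjoint in $L^2(\mu)$, has a positive spectral gap, and generates a reversible diffusion.
\end{assumption}

\begin{assumption}\label{a3}
We have $\langle u,\opT u\rangle\ge0$ for all $u\in\Dom(\opT)$.
\end{assumption}

\begin{assumption}\label{a4}
The operator $\Lv$ is self-adjoint, with kernel $\mathrm{Im}(\Pi)$, and there are $\Pv,R>0$ such that, for all $u\in\Dom(\Lv)$,
\[
\Pv\|u^\perp\|^2\le-\langle u,\Lv u\rangle,\qquad \|\Lv u\|_{H^{-1}_v}^2\le-R\,\langle u,\Lv u\rangle .
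\]
\end{assumption}

\begin{assumption}\label{a5}
Given $T>0$, there are constants $C_{0,T},C_{1,T}$ with the following property. For every $g=g(t,x)$ with $\|g\|_T<\infty$ and $\langle g,1\rangle_T=0$, the equation
\begin{equation}\label{eq:div}
-\partial_t\phi_0-\Lx\phi_1=g
\end{equation}
has a solution $\phi_0(t,x),\phi_1(t,x)$ such that $\phi_0$ and $\opT\phi_1$ vanish at $t=0$ and $t=T$, and $\psi:=\phi_0+\opT\phi_1$ satisfies
\begin{equation}\label{eq:bounds}
\Big(\frac1T\int_0^T\|\psi\|_{H^1_v}^2\dif t\Big)^{1/2}\le C_{0,T}\|g\|_T,\qquad
\|(-\partial_t+\opT^*)\psi\|_T\le C_{1,T}\|g\|_T .
\end{equation}
\end{assumption}

Domains are left implicit in \cite{BLW}. We take $\opL=\Lv-\opT$ to hold on a core of $\opL$, and we read Assumption~\ref{a5} term by term, so that $\psi\in H_0^1(0,T;L^2(\hat\mu))\cap L^2(0,T;\Dom(\opT^*))$. In terms of the dissipation $\calE(u):=-\langle u,\opL u\rangle$, Assumptions~\ref{a3}--\ref{a4} give
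\begin{equation}\label{eq:diss}
\Pv\|u^\perp\|^2\le\calE(u),\qquad
\langle\Lv u,\chi\rangle\le\sqrt{R\,\calE(u)}\;\|\chi\|_{H^1_v}
\end{equation}
for $u$ in the core and $\chi\in\Dom(\opT^*)$ with $\|\chi\|_{H^1_v}<\infty$. By continuity in the graph norm, \eqref{eq:diss} extends to all $u\in\Dom(\opL)$, where $\langle\Lv u,\chi\rangle$ stands for $\langle\opL u,\chi\rangle+\langle u,\opT^*\chi\rangle$.

\subsection{Main result}\label{ss:main}

\begin{theorem}\label{thm:main}
Let Assumptions~\ref{a1}--\ref{a5} hold. For $T>0$, set
\[
K_T:=C_{1,T}+C_{0,T}\sqrt{R\,\Pv},\qquad \nu_T:=\frac{\Pv}{K_T^2}.
\]
Then, for every $f_0\in L^2(\hat\mu)$ and $t\ge0$, the solution of \eqref{eq:kin} satisfies
\begin{equation}\label{eq:main}
\|f(t)-(f_0)\|\le\min\big\{1,\mathrm e^{-\nu_T(t-T)}\big\}\,\|f_0-(f_0)\| .
\end{equation}
\end{theorem}

\begin{remark}[Comparison with {\cite[Theorem 1]{BLW}}]\label{rem:compare}
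The constants in that theorem are
\[
\lambda_T=\frac{2\Pv}{1+K_T^2},\qquad C=\mathrm e^{\lambda_TT},
\]
evaluated at a minimiser $T_*$ of $K_T$. Since $2\nu_T>\lambda_T$, estimate \eqref{eq:main} implies, for every $T>0$,
\begin{equation}\label{eq:BLW}
\|f(t)-(f_0)\|^2\le C\,\mathrm e^{-\lambda_Tt}\,\|f_0-(f_0)\|^2 .
\end{equation}
This is exactly the inequality with which the proof in \cite{BLW} ends. The statement there, in the arXiv version, displays \eqref{eq:BLW} without the squares, which doubles the rate. We do not prove that version, because it is false: see Section~\ref{sec:GT}.
\end{remark}

Section~\ref{sec:proof} contains the whole proof of Theorem~\ref{thm:main}. Section~\ref{sec:GT} is independent of it, and serves only to show that the rate cannot be improved.

\section{The general convergence proof}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We drop the index $T$ from the constants. By subtracting a constant and by density, we may suppose that $(f_0)=0$ and $f_0\in\Dom(\opL)$. Then $\frac{\dif}{\dif t}\|f\|^2=-2\calE(f)\le0$. Let $D:=\frac1T\int_0^T\calE(f)\dif t$.

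Take $\psi$ from Assumption~\ref{a5} with $g=\Pi f$, and put $w:=(-\partial_t+\opT^*)\psi$. Assumption~\ref{a1} gives $\Pi\psi=\phi_0$ and $(\opT\Pi)^*\phi_0=0$, so that
\[
\Pi w=-\partial_t\phi_0+(\opT\Pi)^*\opT\phi_1\stackrel{\eqref{eq:div}}{=}g=\Pi f .
\]
(Applied to any $g\neq0$, this computation also shows that $C_1\ge1$.) Thus $f-w=f^\perp-w^\perp$, and $\|w^\perp\|_T^2\le(C_1^2-1)\|\Pi f\|_T^2$ by \eqref{eq:bounds}. The Cauchy--Schwarz inequality in $\R^2$ yields
\begin{equation}\label{eq:kato}
\|f-w\|_T\le\|f^\perp\|_T+\sqrt{C_1^2-1}\;\|\Pi f\|_T\le C_1\|f\|_T .
\end{equation}
Since $\psi$ vanishes at $t=0$ and $t=T$, testing \eqref{eq:kin} against $\psi$ gives $\langle f,w\rangle_T=\langle\Lv f,\psi\rangle_T$. Hence, by \eqref{eq:bounds}, \eqref{eq:diss} and \eqref{eq:kato},
\begin{equation}\label{eq:key}
\|f\|_T^2=\langle f^\perp,f-w\rangle_T+\langle\Lv f,\psi\rangle_T
\le\Big(\frac{C_1}{\sqrt{\Pv}}+C_0\sqrt R\Big)\sqrt D\;\|f\|_T ,
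\end{equation}
that is, $\nu\|f\|_T^2\le D$.

For $\calH(t):=\frac1T\int_t^{t+T}\|f(s)\|^2\dif s$, this says that $\calH'(0)\le-2\nu\calH(0)$. The same holds at every $t$, since $f(t+\cdot)$ is again a solution. As $\|f\|$ is non-increasing, we conclude that
\[
\|f(t+T)\|^2\le\calH(t)\le\mathrm e^{-2\nu t}\,\calH(0)\le\mathrm e^{-2\nu t}\|f_0\|^2 .\qedhere
\]
\end{proof}

\begin{remark}
If $\psi$ depends linearly on $g$, the map $W\colon f\mapsto w$ is an oblique projection of norm at most $C_1$, and \eqref{eq:kato} expresses Kato's identity $\|\Id-W\|=\|W\|$. This explains why the additive constant $1$ in $\lambda_T$ disappears. The proof above does not need such linearity.
\end{remark}

\section{Example: Sharpness for the Goldstein--Taylor model}\label{sec:GT}

Let $\calX=\R/2\pi\mathbb Z$ and $\calV=\{-1,1\}$ carry the uniform probability measures, and let
\[
\opT=v\,\partial_x,\qquad\Lv=\gamma(\Pi-\Id),\qquad0<\gamma<2 .
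\]
Here $\nabla_v=0$, so the $H_v^{\pm1}$-norms equal the $L^2$-norm.\footnote{For an open velocity set, take $\calV=(-2,-1)\cup(1,2)$ and replace $v$ by its sign throughout. All the constants below remain valid.} Assumptions~\ref{a1}--\ref{a4} hold with $\Lx=\partial_x^2$ and $\Pv=R=\gamma$.

\subsection*{Solving the divergence equation}

\begin{proposition}\label{prop:GT}
Assumption~\ref{a5} holds for every $T>0$. For $T=\pi$, it holds with $C_{0,\pi}=C_{1,\pi}=c$, for any $c>\sqrt2$.
\end{proposition}

\begin{proof}
We use Bogovski\u\i's theorem \cite{Bog} on the rectangle $\Omega=(0,T)\times(0,2\pi)$: every $g\in L^2(\Omega)$ with zero mean can be written as $-\partial_ta-\partial_xb$, with $a,b\in H_0^1(\Omega)$ of $H^1$-norm at most a constant times $\|g\|_{L^2(\Omega)}$. Extend $a$ and $b$ periodically in $x$. Subtracting from $b$ its $x$-average leaves $\partial_xb$ unchanged and allows us to write $b=\partial_x\phi_1$. With $\phi_0=a$, Assumption~\ref{a5} follows, with both constants equal to some $B_T<\infty$.

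Now let $T=\pi$, and suppose first that $g=\sum_{|k|\le N}g_k(t)\mathrm e^{ikx}$. Let $Q_k$ be the orthogonal projection onto $\mathrm e^{ikt}$ in $L^2(0,\pi)$. Then $Q_kQ_{-k}=0$ for $k\ne0$, and $Q_0g_0=0$ because $g$ has zero mean. Define the real-valued functions
\[
h:=\sum_{|k|\le N}\big((Q_k-Q_{-k})g_k\big)(t)\,\mathrm e^{ikx},\qquad w:=g+vh .
\]
We have $\|h\|_T\le\|g\|_T$, so $\|w\|_T\le\sqrt2\,\|g\|_T$. The Fourier modes of $w$ are $w_k=g_k+(Q_{vk}-Q_{-vk})g_k$, and they satisfy $Q_{-vk}w_k=0$. Therefore the functions
\[
\psi_k(t,v):=-\mathrm e^{-ivkt}\int_0^t\mathrm e^{ivks}\,w_k(s,v)\dif s
\]
belong to $H_0^1(0,\pi)$, and $\psi:=\sum_k\psi_k\mathrm e^{ikx}$ solves $(-\partial_t+\opT^*)\psi=w$. Wirtinger's inequality on $(0,\pi)$, applied to $\mathrm e^{ivkt}\psi_k$, gives $\|\psi\|_T\le\|w\|_T$. The mode $k=0$ of $\psi$ does not depend on $v$, so $\psi$ has the form $\phi_0+v\,\partial_x\phi_1$, and $\Pi w=g$ is equation \eqref{eq:div}. For such $g$, both bounds in \eqref{eq:bounds} thus hold with constant $\sqrt2$.

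For general $g$, apply this construction to a Fourier truncation in $x$ whose remainder $r$ satisfies $B_\pi\|r\|_T\le(c-\sqrt2)\|g\|_T$, and add the solution for $r$ from the first paragraph.
\end{proof}

\subsection*{Comparison of the rates}
Since
\[
\opL(\cos x)=v\sin x,\qquad\opL(v\sin x)=-\cos x-\gamma\,v\sin x,
\]
the plane spanned by these two functions of zero mean is invariant. On it, the eigenvalues of $\opL$ solve $z^2+\gamma z+1=0$ and have real part $-\gamma/2$. Hence, as is well known (see, e.g., \cite{AAS}), the norm cannot decay at a rate larger than $\gamma/2$, whatever the prefactor. On the other hand, Proposition~\ref{prop:GT} gives $K_\pi=c(1+\gamma)$, so that
\[
\frac{\nu_\pi}{\gamma/2}=\frac{2}{c^2(1+\gamma)^2},\qquad
\frac{\lambda_\pi}{\gamma/2}=\frac{4}{1+c^2(1+\gamma)^2}.
\]

As $c\downarrow\sqrt2$ and $\gamma\downarrow0$, the first ratio tends to $1$. Consequently, Theorem~\ref{thm:main} fails if $\nu_T$ is multiplied by any universal constant larger than $1$.

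In the same limit, the second ratio tends to $4/3$, and it already exceeds $1$ for $c=3/2$ and $\gamma=1/10$. We can arrange that $T_*=\pi$ by enlarging the constants of Assumption~\ref{a5} for $T\ne\pi$. Then $\lambda_{T_*}>\gamma/2$, so the squares in \eqref{eq:BLW} cannot be dropped.

\end{document}
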